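# A short proof of the locality of the giant and of the bow-tie theorem for percolation on expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alimohammadi, Borgs and Saberi proved that the percolation giant on large-set expanders is unique and has a size determined by the local limit. They also proved that a unique, concentrated giant forces a bow-tie structure in oriented percolation. We give short, self-contained proofs of both theorems, under weaker hypotheses. The first follows from one inequality on a finite graph, which also covers the critical point. The second follows from two moment computations and Harris's inequality. Both proofs work at a single value of the percolation parameter.

## 1. Results

### Notation

Let $G=(V,E)$ be a graph. In $G(p)$ each edge is *open* independently with probability $p$. The components of the open subgraph are *clusters*, and $C_1,C_2$ are the two largest. We write $C(S)$ for the union of the clusters meeting $S\subseteq V$.

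The digraph $D_G(p)$ is obtained by replacing each edge by two opposite arcs and keeping each arc independently with probability $p$. In it, $C^+(S)$ is the set of vertices reachable from $S$, and $C^-(S)$ is the set of vertices from which $S$ is reachable. Both contain $S$. The two largest strongly connected components are $K_1,K_2$, and $K_1^\pm=C^\pm(K_1)$.

Throughout, $G_n$ is a possibly random graph on $n$ vertices, and probabilities include its randomness. We write $X_n=o_{\mathbb P}(b_n)$ if $X_n/b_n\to0$ in probability, and "whp" for "with probability tending to 1".

Let $e(A,B)$ be the number of edges of $G$ between disjoint sets $A$ and $B$. An $n$-vertex graph is an *$(\varepsilon,a,d)$-expander* if it has at most $dn$ edges and
$$e(W,V\setminus W)\ge an\qquad\text{whenever } |W|\ge\varepsilon n\text{ and }|V\setminus W|\ge\varepsilon n .$$
The sequence $(G_n)$ is *expanding* if for every $\varepsilon\in(0,1/2)$ there are $a,d>0$ such that whp $G_n$ is an $(\varepsilon,a,d)$-expander. The large-set expander sequences of bounded average degree in [1] are expanding, with $a=\alpha\varepsilon$ for a fixed $\alpha>0$.

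Let $\mu$ be a non-random law on locally finite rooted graphs $(G,o)$. The sequence *converges locally in probability* to $\mu$ if $\frac1n\sum_v f(G_n,v)\to\mathbb E_\mu f$ in probability for every bounded $f$ that depends only on a ball of fixed radius about the root. For $(G,o)\sim\mu$, put
$$\zeta(p)=\mathbb P(|C(o)|=\infty),\qquad \zeta^{+-}(p)=\mathbb P(|C^+(o)|=|C^-(o)|=\infty),$$
and let $p_c=\inf\{p:\zeta(p)>0\}$.

### Statements

**Theorem 1 (the giant).** *Let $(G_n)$ be expanding.*

*(a) For every $p_0\in(0,1]$, we have $\sup_{p\in[p_0,1]}\mathbb E|C_2|/n\to0$.*

*(b) If $G_n$ converges locally in probability to $\mu$, then $|C_1|/n\to\zeta(p)$ and $|C_2|/n\to0$ in probability for every $p\in[0,1]$. Moreover, $\zeta$ is continuous on $[0,1]$.*

**Theorem 2 (the bow-tie).** *Let $(G_n)$ be arbitrary.*

*(a) For all $n$, $p$ and $\varepsilon>0$,*
$$\mathbb P(|K_2|\ge\varepsilon n)\le\varepsilon^{-2}\,\mathbb P(|C_2|\ge\varepsilon n).$$
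*Hence, if $|C_2|/n\to0$ in probability uniformly over a set of values of $p$, then so does $|K_2|/n$.*

*Now fix $p$. Suppose that $|C_1|/n\to\zeta$ and $|C_2|/n\to0$ in probability, for a constant $\zeta$. Let $v$ be an independent uniform vertex.*

*(b) If $\zeta=0$, then $|C^+(v)|$, $|C^-(v)|$ and $|K_1|$ are all $o_{\mathbb P}(n)$.*

*(c) If $\zeta>0$, then*
$$\frac{|K_1^\pm|}{n}\xrightarrow{\mathbb P}\zeta,\qquad \frac{|K_1|}{\mathbb E[\,|K_1|\mid G_n]}\xrightarrow{\mathbb P}1,\qquad \liminf_{n\to\infty}\frac{\mathbb E|K_1|}{n}\ge\zeta^2 .$$
*Moreover, up to a symmetric difference of $o_{\mathbb P}(n)$ vertices:*

- *$C^+(v)$ equals $K_1^+$ if $v\in K_1^-$, and is empty otherwise;*
- *$C^-(v)$ equals $K_1^-$ if $v\in K_1^+$, and is empty otherwise.*

**Corollary 3.** *Under the hypotheses of Theorem 1(b), $|K_1|/n\to\zeta^{+-}(p)$ in probability for every $p\in[0,1]$.*

### Previous work

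On bounded-degree expanders, Alon, Benjamini and Stacey [2] proved uniqueness of the giant. Benjamini, Nachmias and Peres [3] and Sarkar [4] proved locality of its threshold, and Ren and Sun [5] later relaxed the degree assumption. Krivelevich, Lubetzky and Sudakov [6] found the size of the giant on regular expanders of high girth.

The general results are the two main theorems of Alimohammadi, Borgs and Saberi [1].

- Their Theorem 1.1 gives $|C_1|/n\to\zeta(p)$ for $p\ne p_c$. It also gives uniqueness for all $p$, uniformly on compact subintervals of $(0,1)$.
- Their Theorem 1.3 is Theorem 2 with stronger hypotheses: convergence and uniform uniqueness of the giant on a whole interval $[p-q,p]$, and left-continuity of the limit at $p$. (The interval is twice misprinted there as $[p-q,q]$.)

In [1] the denominator in Theorem 2(c) is written $\mathbb E|K_1|$. For deterministic $G_n$ this agrees with our statement. For general random $G_n$ the expectation must be read as conditional on $G_n$, since Section 5 shows that the other reading is false. For locally convergent expanders, both readings hold by Corollary 3.

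Numbering and comparisons refer to the arXiv text of [1], where the limit in Corollary 3 is conjectured. Of the journal version I have seen only the abstract. It announces locality of $|K_1|/n$, so I claim no priority for that statement.

Van der Hofstad [7] and van der Hofstad and Pandey [8] give necessary and sufficient conditions for locality of $|C_1|/n$ and $|K_1|/n$. These conditions say that vertices with large components are mostly connected to each other, which is the difficult point here. I know of no proof of the two theorems that is simpler than the one in [1].

### What is new

The main contribution is the proofs.

| Step | In [1] | Here |
|---|---|---|
| Size of the giant | Sprinkling and Menger's theorem at continuity points of $\zeta$ | Proposition 6 |
| Continuity of $\zeta$ | Ergodicity of $\mu$ and a theorem of Aldous and Lyons [9] | Not needed; obtained as a by-product |
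| Uniqueness | A separate pivotal-edge argument based on [2] | Proposition 6 again |
| Bow-tie structure | Several counts of "bad pairs" | Two moment computations |
| Concentration of the size of $K_1$ | The Falik–Samorodnitsky inequality [10], Efron–Stein, Russo's formula and an influence bound | Harris's inequality, in (9) |

The statements are also stronger than those in [1]. Theorem 1 includes $p=p_c$, and its part (a) needs neither a local limit nor any control of degrees beyond their average. Theorem 2(b,c) needs hypotheses at only one value of $p$.

Several ideas are borrowed, and are proved below in the form we need. Lemma 4 is a finite-graph version of the fluctuation argument of Aizenman, Kesten and Newman [11], as simplified by Gandolfi, Grimmett and Russo [12]. Its use with random seeds is close to Hutchcroft's two-ghost inequality [13]. Identity (1) goes back to McDiarmid [14]; versions of it are used in [1] and, for infinite graphs, in [15]. The deduction of Theorem 2(a) from (1) follows [1]. Describing reachability as an approximate product set follows Karp's treatment of the complete graph [16].

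## 2. Tools

Besides elementary probability, we use two textbook facts.

- **Harris's inequality** [17]. Increasing functions of finitely many independent Bernoulli variables have nonnegative covariance.
- **Hoeffding's lemma** [18]. If $\xi$ is Bernoulli$(p)$, then $\mathbb E e^{\lambda(p-\xi)}\le e^{\lambda^2/8}$ for all real $\lambda$.

Quantities such as $|C_1|/n$ are bounded. For them, convergence in probability, in $L^1$ and in $L^2$ are equivalent, and are preserved by conditional expectation. We use this without comment.

**Exploration.** Fix a finite graph and an order on its edges. Let $E(W)$ be the set of edges with at least one end in $W$.

To *explore from $S$*, declare the vertices of $S$ reached. While some unexamined edge has a reached end, examine the first such edge. If it is open, declare both its ends reached. At the end, the reached set is $C(S)$ and the examined edges are exactly $E(C(S))$. We may then declare further vertices reached and continue.

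No edge is examined twice, and the next edge is determined by the earlier answers. So, given the answers so far, the unexamined edges remain independent and open with probability $p$.

The same procedure can be run in $D_G(p)$. To examine an edge, look at the arc leaving a reached end (the first end, in a fixed order, if both are reached). Each answer is again a fresh Bernoulli$(p)$ variable, so the process of reached sets has the same law as before. At the end, every reached vertex is reachable from $S$, and no kept arc leaves the reached set. So the reached set is $C^+(S)$. Continuing from a larger set, and using the symmetry that reverses all arcs, we obtain
$$\big(C^\pm(S),\,C^\pm(S')\big)\overset{d}{=}\big(C(S),\,C(S')\big)\qquad\text{for } S\subseteq S'\subseteq V. \tag{1}$$

## 3. Proof of Theorem 1

The idea is that clusters grown from few seeds rarely touch each other, on any graph. On an expander, two linear-sized unions of such clusters would touch often. So a single cluster accounts for nearly everything that the seeds reach.

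In Lemmas 4 and 5 and Proposition 6, the graph is deterministic and $p\in(0,1]$. We write $x_+=\max(x,0)$.

**Lemma 4 (few contacts).** *Let $G$ be a finite graph with $m$ edges, and let $S\subseteq V$. Let $N$ be the number of edges whose ends lie in two different clusters, both meeting $S$. Then $p\,\mathbb EN\le\sqrt{m|S|}$.*

*Proof.* We may assume $m,|S|\ge1$. Let $\omega_e$ be the indicator that $e$ is open, and put
$$h(W)=\sum_{e\in E(W)}(p-\omega_e).$$
The event $e\in E(C(S))$ does not depend on $\omega_e$, because a shortest open path from $S$ to the set of ends of $e$ does not use $e$. Hence $\mathbb E\,h(C(S))=0$.

Let $\mathcal C$ be the family of clusters meeting $S$. Each edge of $E(C(S))$ belongs to $E(C)$ for exactly one $C\in\mathcal C$, except for the edges counted by $N$. These belong to two such sets and are closed. Therefore
$$\sum_{C\in\mathcal C}h(C)=h(C(S))+pN. \tag{2}$$

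Fix $\lambda>0$ and explore from a single vertex $v$. By Hoeffding's lemma, the product of $e^{\lambda(p-\omega_e)-\lambda^2/8}$ over the edges examined so far is a supermartingale. The exploration ends within $m$ steps, so
$$Y_v:=h(C(v))-\tfrac\lambda8|E(C(v))|\qquad\text{satisfies}\qquad\mathbb Ee^{\lambda Y_v}\le1 .$$
Since $\lambda y_+\le e^{\lambda y}$, we get $\mathbb E(Y_v)_+\le1/\lambda$.

Every $C\in\mathcal C$ equals $C(v)$ for some $v\in S$, and $\sum_{C\in\mathcal C}|E(C)|\le2m$. Thus
$$\sum_{C\in\mathcal C}h(C)\le\frac{\lambda m}4+\sum_{v\in S}(Y_v)_+ .$$
Taking expectations and using (2) gives $p\,\mathbb EN\le\lambda m/4+|S|/\lambda$. Choose $\lambda=2\sqrt{|S|/m}$. ∎

For an $(\varepsilon,a,d)$-expander, put
$$\ell=\lceil 2d/a\rceil,\qquad \kappa=\frac{2}{\varepsilon a p^{\ell}} .$$

**Lemma 5 (expansion forces contacts).** *Let $G$ be an $(\varepsilon,a,d)$-expander on $n$ vertices. Fix $B\subseteq V$ with $|B|\ge\varepsilon n$, and fix $T\subseteq V\setminus B$. Let $A$ be the set of vertices joined to $T$ in percolation on $G-B$. Then*
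$$\mathbb E|A|\le2\varepsilon n+\kappa\,\mathbb E\,e(A,B).$$

*Proof.* Let $W_0=\{x:\mathbb P(x\in A)\ge\varepsilon\}$. If $|W_0|<\varepsilon n$, then $\mathbb E|A|\le2\varepsilon n$ and we are done. So assume $|W_0|\ge\varepsilon n$.

Let $W_j$ be the set of vertices within distance $j$ of $W_0$ in $G-B$. A given path of length at most $j$ is open with probability at least $p^j$. Harris's inequality therefore gives $\mathbb P(x\in A)\ge\varepsilon p^j$ for all $x\in W_j$.

Since $W_0\subseteq W_j\subseteq V\setminus B$, at least $an$ edges leave $W_j$. Each of them ends either in $B$ or in $W_{j+1}\setminus W_j$. An edge is of the second kind for at most one $j$. So for some $j\in\{0,\dots,\ell-1\}$, at most $dn/\ell\le an/2$ edges are of the second kind. For this $j$ we have $e(W_j,B)\ge an/2$, and hence
$$\mathbb E\,e(A,B)\ge\varepsilon p^{\ell}\cdot\frac{an}2=\frac n\kappa\ge\frac{\mathbb E|A|}{\kappa}.\qquad∎$$

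Let $Z_k=|\{v:|C(v)|\ge k\}|$.

**Proposition 6.** *For every $(\varepsilon,a,d)$-expander on $n$ vertices and every $k\ge1$,*
$$\frac1n\,\mathbb E\,(Z_k-|C_1|)_+\le3\varepsilon+\frac{\kappa\sqrt d}{p}\,k^{-1/4}+e^{-\sqrt k}.$$

*Proof.* First fix $S\subseteq V$. Explore the clusters of the vertices of $S$, one complete cluster at a time. Stop as soon as their union $B$ has at least $\varepsilon n$ vertices, or when $S$ is exhausted. Then $|B|\le\varepsilon n+|C_1|$. Put $A=C(S)\setminus B$.

Condition on this exploration. If $|B|<\varepsilon n$, then $A$ is empty. Otherwise Lemma 5 applies with $T=S\setminus B$, because all edges leaving $B$ are closed and all edges of $G-B$ are unexamined.

Every edge between $A$ and $B$ joins two different clusters meeting $S$, so $e(A,B)\le N$. Averaging over the exploration and applying Lemma 4 gives
$$\mathbb E\,(|C(S)|-|C_1|)_+\le\varepsilon n+\mathbb E|A|\le3\varepsilon n+\frac\kappa p\sqrt{dn|S|}. \tag{3}$$

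Now let $S$ contain each vertex with probability $k^{-1/2}$, independently of everything else. Then $\mathbb E\sqrt{|S|}\le\sqrt n\,k^{-1/4}$. A cluster with at least $k$ vertices misses $S$ with probability at most $e^{-\sqrt k}$, so
$$\mathbb E\,(Z_k-|C(S)|)_+\le ne^{-\sqrt k}.$$
Add this to the average of (3) over $S$. ∎

We also need the usual law of large numbers for local events. Put
$$L_k^\pm=\{v:|C^\pm(v)|\ge k\},\qquad M_k=L_k^+\cap L_k^- .$$
For $(G,o)\sim\mu$, let $\zeta_k(p)=\mathbb P(|C(o)|\ge k)$ and $\zeta_k^{+-}(p)=\mathbb P(o\in M_k)$. As $k\to\infty$, these decrease to $\zeta(p)$ and $\zeta^{+-}(p)$.

**Lemma 7.** *If $G_n$ converges locally in probability to $\mu$, then for fixed $k$ and $p$, we have $Z_k/n\to\zeta_k(p)$ and $|M_k|/n\to\zeta_k^{+-}(p)$ in probability.*

*Proof.* The event $|C(v)|\ge k$ depends only on the edges in the ball of radius $k$ about $v$. Local convergence thus gives $\mathbb E[Z_k/n\mid G_n]\to\zeta_k(p)$ in probability.

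Given $G_n$, these events are independent for two vertices at distance more than $2k$. Hence $\mathbb E\operatorname{Var}(Z_k/n\mid G_n)\le\mathbb E[b_n]/n$, where $b_n$ is the size of the ball of radius $2k$ about a uniform vertex. This bound tends to $0$, since $b_n\le n$ and $b_n$ converges in law to a finite random variable. The proof for $M_k$ is the same. ∎

**Proof of Theorem 1.** Fix $p_0>0$. Apply Proposition 6 conditionally on $G_n$, using the trivial bound $1$ when $G_n$ is not an $(\varepsilon,a,d)$-expander. Note also that $|C_1|\le Z_k+k$. Letting $n\to\infty$, then $k\to\infty$, then $\varepsilon\to0$, we get
$$\delta_k:=\limsup_{n\to\infty}\ \sup_{p\in[p_0,1]}\frac1n\,\mathbb E\big|Z_k-|C_1|\big|\longrightarrow0\qquad(k\to\infty). \tag{4}$$

If $|C_2|\ge k$, then $Z_k\ge|C_1|+|C_2|$. So $|C_2|\le k+(Z_k-|C_1|)_+$ always, and (a) follows from (4).

For $p\ge p_0$, (4) and Lemma 7 give
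$$\limsup_{n\to\infty}\mathbb E\Big|\frac{|C_1|}n-\zeta(p)\Big|\le\delta_k+\zeta_k(p)-\zeta(p),$$
and the right side tends to $0$ as $k\to\infty$. The case $p=0$ is trivial. Together with (a), this proves the limits in (b).

It now follows from (4) that $|\zeta_k-\zeta|\le\delta_k$ on $[p_0,1]$. Each $\zeta_k$ is an average of polynomials taking values in $[0,1]$, so it is continuous by bounded convergence. Hence $\zeta$ is continuous on $(0,1]$. Finally, $\zeta(p)\le\zeta_2(p)\to0$ as $p\to0$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

Let $u,v$ be uniform vertices, independent of each other and of everything else. We apply (1) conditionally on $G_n,u,v$.

**Part (a).** Suppose $|K_2|\ge\varepsilon n$. One of $K_1,K_2$ cannot reach the other. With conditional probability at least $\varepsilon^2$, the vertex $u$ lies in that component and $v$ lies in the other. In that case
$$|C^+(u)|\ge\varepsilon n\qquad\text{and}\qquad|C^+(\{u,v\})\setminus C^+(u)|\ge\varepsilon n .$$
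By (1), this event has the same probability as the corresponding event with $C$ in place of $C^+$. The latter event implies $|C_2|\ge\varepsilon n$. ∎

**Part (b).** By (1), $\mathbb E|C^\pm(v)|=\mathbb E|C(v)|\le\mathbb E|C_1|=o(n)$. Since $C^+(v)\supseteq K_1$ whenever $v\in K_1$, we also have $\mathbb E[|K_1|^2]/n^2\le\mathbb E|C^+(v)|/n\to0$. ∎

**Part (c).** Since $|C_2|=o_{\mathbb P}(n)$, we can choose integers $k=k_n\to\infty$ with $k=o(n)$ such that whp $|C_2|<k$. Since $\zeta>0$, whp $|C_1|\ge2k$, and so whp $Z_k=|C_1|$. Write $L^\pm=L_k^\pm$ and $M=L^+\cap L^-$.

*Step 1: the sizes of $L^+$ and $L^-$.* Let $X=1-|L^+|/n$. By (1), $\mathbb EX=1-\mathbb EZ_k/n\to1-\zeta$. By (1) again,
$$\begin{aligned}
\mathbb E[X^2]=\mathbb P(u,v\notin L^+)&\le\mathbb P\big(|C^+(\{u,v\})|<2k\big)\\
&=\mathbb P\big(|C(\{u,v\})|<2k\big)\\
&\le\mathbb P(u,v\notin C_1)+o(1)=(1-\zeta)^2+o(1).
\end{aligned}$$
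So $\operatorname{Var}X\to0$. The same argument applies to $L^-$, and therefore
$$|L^\pm|=\zeta n+o_{\mathbb P}(n). \tag{5}$$

*Step 2: reachability is almost a product.* Let $R=\{(x,y):y\in C^+(x)\}$. The squared sizes of the clusters other than $C_1$ sum to at most $n|C_2|$. So (1) gives
$$\mathbb E|R|=\mathbb E\sum_x|C(x)|=\mathbb E[|C_1|^2]+o(n^2)=\zeta^2n^2+o(n^2). \tag{6}$$
By (5), $\mathbb E|L^+\times L^-|=\zeta^2n^2+o(n^2)$ as well.

By the definition of $L^\pm$, at most $kn$ pairs $(x,y)\in R$ have $x\notin L^+$, and at most $kn$ have $y\notin L^-$. Thus $|R\setminus(L^+\times L^-)|\le2kn$. Consequently the symmetric difference $F=R\,\triangle\,(L^+\times L^-)$ satisfies
$$\mathbb E|F|\le\mathbb E|L^+\times L^-|-\mathbb E|R|+4kn=o(n^2). \tag{7}$$

*Step 3: the size of $M$.* Write $\mathbb P_G$, $\mathbb E_G$ and $\operatorname{Var}_G$ for probability, expectation and variance given $G_n$. The events $x\in L^+$ and $x\in L^-$ are increasing in the arcs, and by (1) they have the same conditional probability. The Harris and Cauchy–Schwarz inequalities, followed by (5), give
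$$\frac{\mathbb E_G|M|}{n}\ge\frac1n\sum_x\mathbb P_G(x\in L^+)^2\ge\Big(\frac{\mathbb E_G|L^+|}{n}\Big)^2=\zeta^2+o_{\mathbb P}(1). \tag{8}$$

Both $|M|$ and $|L^+\cup L^-|$ are increasing functions of the arcs, so by Harris's inequality their conditional covariance is nonnegative. Their sum is $|L^+|+|L^-|$. Hence
$$\operatorname{Var}_G|M|\le\operatorname{Var}_G\big(|L^+|+|L^-|\big). \tag{9}$$
The right side has expectation at most $\operatorname{Var}(|L^+|+|L^-|)$, which is $o(n^2)$ by (5). So
$$|M|=\mathbb E_G|M|+o_{\mathbb P}(n). \tag{10}$$
In particular, whp $|M|\ge\zeta^2n/2$.

*Step 4: identifying the bow-tie.* For $w\in M$, row $w$ of $F$ is $C^+(w)\triangle L^-$, and column $w$ of $F$ is $C^-(w)\triangle L^+$. By averaging over $M$ and using (7), whp there is a vertex $w\in M$ with
$$|C^+(w)\triangle L^-|+|C^-(w)\triangle L^+|\le\frac{2|F|}{|M|}=o_{\mathbb P}(n).$$
Its strongly connected component $K=C^+(w)\cap C^-(w)$ then satisfies $|K\triangle M|=o_{\mathbb P}(n)$.

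Every other strongly connected component either has fewer than $k$ vertices or is contained in $M\setminus K$. So whp $K=K_1$, and then $C^\pm(w)=K_1^\pm$. We have shown that
$$|K_1\triangle M|+|K_1^+\triangle L^-|+|K_1^-\triangle L^+|=o_{\mathbb P}(n). \tag{11}$$

By (5) and (11), $|K_1^\pm|/n\to\zeta$ in probability. By (8), (10) and (11),
$$|K_1|=\mathbb E_G|K_1|+o_{\mathbb P}(n)\qquad\text{and}\qquad\mathbb E_G|K_1|\ge\zeta^2n+o_{\mathbb P}(n).$$
These give the two assertions about $|K_1|$.

Finally, by (7) and (11), the set $R\,\triangle\,(K_1^-\times K_1^+)$ has expected size $o(n^2)$. So its row and its column at the uniform vertex $v$ have expected size $o(n)$. That row is $C^+(v)\triangle K_1^+$ if $v\in K_1^-$, and is $C^+(v)$ otherwise. That column is $C^-(v)\triangle K_1^-$ if $v\in K_1^+$, and is $C^-(v)$ otherwise. This proves the last two assertions. ∎

**Proof of Corollary 3.** By Theorem 1, Theorem 2 applies with $\zeta=\zeta(p)$.

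Identity (1) gives $\mathbb E|M_j|\le\mathbb EZ_j$ for every $j$. So $\zeta^{+-}(p)\le\zeta(p)$ by Lemma 7, and the case $\zeta(p)=0$ follows from Theorem 2(b).

Suppose $\zeta(p)>0$, and keep $k=k_n$ and $M$ as above. For fixed $j$ and large $n$ we have $M\subseteq M_j$. By (1),
$$\mathbb E|M_j\setminus M|\le\mathbb E|L_j^+\setminus L^+|+\mathbb E|L_j^-\setminus L^-|=2\,\mathbb E(Z_j-Z_k)=2\big(\zeta_j(p)-\zeta(p)\big)n+o(n).$$
Together with (11) and Lemma 7, this gives
$$\limsup_{n\to\infty}\mathbb E\Big|\frac{|K_1|}{n}-\zeta_j^{+-}(p)\Big|\le2\big(\zeta_j(p)-\zeta(p)\big).$$
Let $j\to\infty$. ∎

In particular, $\zeta(p)^2\le\zeta^{+-}(p)\le\zeta(p)$. So on locally convergent expanders, the giant and the strongly connected giant both have threshold $p_c$.

## 5. Why the expectation in Theorem 2(c) is conditional

This example is not used in the proofs. Let $t=\lfloor n/4\rfloor$, and start with a clique on $n-3t$ vertices.

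- Form $H_n$ by attaching $3t$ leaves to the clique.
- Form $H_n'$ by attaching $t$ pendant paths of length two, and $t$ further vertices each adjacent to two clique vertices.

Uniformly for $p$ bounded away from $0$, whp the percolated clique is connected, and in the oriented model it is strongly connected. The attached pieces behave independently. In both graphs, therefore, whp $|C_2|\le2$, and $|C_1|/n\to(1+3p)/4$ in probability, because $p+p^2+(2p-p^2)=3p$.

On the other hand, $|K_1|/n$ tends to $(1+3p^2)/4$ for $H_n$, while for $H_n'$ it tends to
$$\frac{1+p^2+p^4+(2p-p^2)^2}{4}=\frac{1+3p^2}{4}+\frac{p^2(1-p)^2}{2}.$$

Let $G_n$ be $H_n$ or $H_n'$ according to a fair coin, and let $0<p<1$. The hypotheses of Theorem 2(c) hold, and so do those of [1, Theorem 1.3] with $q=p/2$. But $|K_1|/\mathbb E|K_1|$ does not tend to $1$ if the expectation also averages over the coin.
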